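\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\divergence}{\mathop{\mathrm{div}}\nolimits}
\newcommand{\dist}{\mathop{\mathrm{dist}}\nolimits}
\newcommand{\supp}{\mathop{\mathrm{supp}}\nolimits}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\allowdisplaybreaks

\begin{document}

\title{Curved nonlinear layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Dirichlet $p$-Laplacian is studied in tubular neighbourhoods of complete non-compact surfaces in $\R^d$. The principle that curvature creates bound states is shown to have a critical exponent. Among non-planar asymptotically flat surfaces with integrable Gauss curvature, a spectral gap always opens if and only if $p\geq d/(d-1)$. Below this exponent, flat and thin conical layers satisfy a Hardy inequality. Without the integrability hypothesis, the principle is proved in three dimensions for all $p\geq 1.55$, and it is disproved slightly above the critical exponent $3/2$ by an infinitely branching surface.
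\end{abstract}

\maketitle

\section{Introduction}
A non-compact domain may have eigenvalues below its essential spectrum for purely geometric reasons. The best known examples are neighbourhoods of constant width of unbounded curves and surfaces, which model quantum wires and films. This paper asks how far the binding effect of curvature depends on the linearity of the equation.

\subsubsection*{Curved tubes bind}
That a bent strip carries a bound state was discovered by Exner and \v{S}eba \cite{ES}, and Goldstone and Jaffe \cite{GJ} found the variational mechanism behind it. Baldelli and Krej\v{c}i\v{r}\'ik \cite{BK} extended the result to the $p$-Laplacian in tubes of circular cross-section about curves. There the conclusion is the same for all $p\in(1,\infty)$.

\subsubsection*{Curved layers bind too}
Surfaces are more delicate, because the total Gauss curvature enters the energy and may have the wrong sign. The question whether every non-planar asymptotically flat layer with integrable Gauss curvature has a bound state goes back to Duclos, Exner and Krej\v{c}i\v{r}\'ik \cite{DEK}, and became known as the quantum layer conjecture. Partial answers were given in \cite{DEK,CEK,LL,LR}. The conjecture has recently been proved for the Laplacian in $\R^3$, even without the integrability hypothesis \cite{QL}.

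\subsection{The nonlinear setting}
Let $p\in(1,\infty)$ and $p':=p/(p-1)$. As in \cite{BK}, the \emph{spectral threshold} and the \emph{essential spectral threshold} of an open set $\Omega$ are
$$
 \lambda_1(\Omega):=\inf_{u\in W_0^{1,p}(\Omega)\setminus\{0\}}
 \frac{\int_\Omega|\nabla u|^p}{\int_\Omega|u|^p}
 \qquad\mbox{and}\qquad
 \lambda_\infty(\Omega):=\sup_{\mathcal K\Subset\Omega}\lambda_1(\Omega\setminus\mathcal K)\,,
$$
the supremum being over compact subsets. If $\lambda_1(\Omega)<\lambda_\infty(\Omega)$, then $\lambda_1(\Omega)$ is an eigenvalue of the Dirichlet $p$-Laplacian \cite{BBP} and lies below the variational essential spectrum \cite{BBF}. Our aim is to find the exponents for which the curvature of a layer forces this gap to be positive.

\subsection{The geometric framework}
Let $\Sigma\subset\R^d$, $d\geq3$, be a smooth, connected, orientable, complete and non-compact surface. Write $A_t$ for the shape operator associated with a normal vector $t\in N_x\Sigma$, $H:=\Delta_\Sigma x$ for the mean curvature vector, $K$ for the Gauss curvature, and $\kappa(x):=\max_{|t|=1}\|A_t\|$. The \emph{layer} of radius $a$ about $\Sigma$ is
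$$
 \Omega:=\{x+t:\ x\in\Sigma,\ t\in N_x\Sigma,\ |t|<a\}\,.
$$
We always require that $a$ is \emph{admissible}, meaning that $a\sup\kappa<1$ and that $(x,t)\mapsto x+t$ is injective for $|t|<a$. The cross-section $\omega$ is the ball of radius $a$ in $\R^k$, where $k:=d-2$.

The surface is \emph{asymptotically flat} if $\kappa$ vanishes at infinity. It has \emph{quadratic area growth} if the area $V(r)$ of the geodesic ball of radius $r$ about a fixed point is $O(r^2)$ as $r\to\infty$. This is the case whenever $K\in L^1(\Sigma)$. The main role will be played by the numbers
$$
 p_*:=\frac{d}{d-1}\qquad\mbox{and}\qquad q:=p+(d-2)(p-1)\,.
$$
The conditions $p<p_*$, $p'>d$ and $q<2$ are equivalent.

\subsection{The main results}
We begin by locating the essential spectral threshold.

\begin{thm}[stability of $\lambda_\infty$]\label{Thm.ess}
If $\Sigma$ is asymptotically flat, then $\lambda_\infty(\Omega)=\lambda_1(\omega)$.
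\end{thm}

Curvature lowers the spectral threshold provided that $p$ is not too small.

\begin{thm}[binding]\label{Thm.bind}
Suppose that $\Sigma$ is not a plane and that one of the following holds:
\begin{enumerate}
\item[(a)] $\Sigma$ has quadratic area growth and $p\geq p_*$;
\item[(b)] $\Sigma$ is asymptotically flat and $2p\,(d-p')>(d-2)^2/(d-1)$.
\end{enumerate}
Then $\lambda_1(\Omega)<\lambda_1(\omega)$ for every admissible radius.
\end{thm}

The inequality in (b) is satisfied by all $p\geq1+2/d$. For $d=3$ it reads $p>(13+\sqrt{137})/16=1.544\ldots$

The restriction in (a) cannot be weakened. Let $\langle x\rangle:=(1+|x|^2)^{1/2}$.

\begin{thm}[Hardy inequality]\label{Thm.Hardy}
Let $p<p_*$ and let $\Sigma$ be the graph of a smooth map $g:\R^2\to\R^{d-2}$ such that $|\nabla g(y)|+\langle y\rangle|\nabla^2g(y)|$ is bounded. Then every sufficiently small $a$ is admissible, and there is $c>0$ such that
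\begin{equation}\label{Hardy}
 \forall u\in W_0^{1,p}(\Omega)\,,\qquad
 \int_\Omega|\nabla u|^p-\lambda_1(\omega)\int_\Omega|u|^p
 \geq c\int_\Omega\frac{|u|^p}{\langle x\rangle^{q}}\,.
\end{equation}
\end{thm}

The power $q$ is optimal for the plane (Remark~\ref{Rem.flat}). Taking a non-zero compactly supported $g$, we obtain a complete answer to the nonlinear version of the question of \cite{DEK}.

\begin{cor}\label{Cor}
The inequality $\lambda_1(\Omega)<\lambda_\infty(\Omega)$ holds for all layers about non-planar asymptotically flat surfaces in $\R^d$ with integrable Gauss curvature if and only if $p\geq d/(d-1)$.
\end{cor}

The transition is abrupt. A layer about the hyperboloid $g(y)=\langle y\rangle$ in $\R^3$ has infinitely many minimax eigenvalues below the essential spectrum for each $p\geq3/2$ (Remark~\ref{Rem.infinite}). For each $p<3/2$ it has none, once it is thin enough.

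Since the plane is $p$-parabolic only for $p\geq2$, one might have expected the transition at $p=2$; compare the remainder estimates in $\omega\times\R^M$, $M>p$, of \cite{SW}. What decides instead is the integrability of $|\nabla\phi|^{p-2}$ near the maximum of the ground state $\phi$ of $\omega$. This weight is familiar from the linearisation of the $p$-Laplacian \cite{DS}. When it is far from integrable, a slow longitudinal variation becomes expensive in a small core around $\Sigma$.

Our last theorem shows that the growth hypothesis in Theorem~\ref{Thm.bind}(a) and the integrability in Corollary~\ref{Cor} cannot be dropped, in contrast with the linear case.

\begin{thm}[branching]\label{Thm.tree}
There exist an exponent $p_0>p_*$ and a non-planar asymptotically flat surface $\Sigma\subset\R^3\subset\R^d$ with the following property. For each $p\in(1,p_0]$, every sufficiently small $a$ is admissible and \eqref{Hardy} holds with $q$ replaced by $2$. In particular, $\lambda_1(\Omega)=\lambda_\infty(\Omega)$.
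\end{thm}

For $p=2$ and $d=3$, Theorem~\ref{Thm.bind}(b) is contained in \cite{QL}. We are not aware of earlier results on curved layers for $p\neq2$.

\subsection{Possible extensions}
For asymptotically flat surfaces of unrestricted growth, a range of exponents remains undecided. In three dimensions it lies inside $(1.5,1.545)$. We have also left aside submanifolds of dimension three or more, as well as Robin boundary conditions.

\subsection{The organisation}
Section~\ref{Sec.pre} fixes the coordinates and the basic trial functions. Section~\ref{Sec.flat} computes the cost of longitudinal variations, which is where $p_*$ appears. Theorems~\ref{Thm.ess}, \ref{Thm.bind}, \ref{Thm.Hardy} and~\ref{Thm.tree} are proved in Sections~\ref{Sec.ess}, \ref{Sec.bind}, \ref{Sec.thin} and~\ref{Sec.tree}, in this order.

\section{Preliminaries}\label{Sec.pre}
Replacing $\Sigma$ by $a^{-1}\Sigma$, we take $a=1$ unless stated otherwise. We abbreviate $\lambda:=\lambda_1(\omega)$ and $\tau:=|t|$. The letters $c,C$ denote positive constants, and $\asymp$ means a two-sided bound with such constants.

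Given $u$ on $\Omega$, put $\psi(x,t):=u(x+t)$. Let $\nabla_{\!x}$ be the gradient along $\Sigma$, taken with $t$ parallel for the normal connection. Then
$$
 \nabla u=(I-A_t)^{-1}\nabla_{\!x}\psi+\nabla_{\!t}\psi
$$
is an orthogonal sum, and the volume element is $f\,dx\,dt$, where
\begin{equation}\label{f}
 f:=\det(I-A_t)=1-H\cdot t+\det A_t\,,\qquad
 (1-\kappa)^2\leq f\leq(1+\kappa)^2\,.
\end{equation}
By the Gauss equation, the quadratic form $t\mapsto\det A_t$ has trace $K$. Hence $\Delta_tf=2K$, and the mean of $f$ over $\{|t|=\tau\}$ is $1+K\tau^2/k$. We identify $u$ with $\psi$ and study
$$
 Q[\psi]:=\int_\Omega\big(|\nabla u|^p-\lambda|u|^p\big)\,.
$$

The ground state $\phi=\phi(\tau)$ of $\omega$ is positive and radial, and we normalise it by $\phi(0)=1$. It belongs to $C^1([0,1])$ and satisfies $\phi'<0$ on $(0,1]$ and
\begin{equation}\label{ode}
 \tau^{k-1}|\phi'(\tau)|^{p-1}=\lambda\int_0^\tau\phi(s)^{p-1}s^{k-1}\,ds\,.
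\end{equation}
Therefore
\begin{equation}\label{phi}
 |\phi'(\tau)|^{p-1}\asymp\tau\,,\qquad
 |\phi'(\tau)|^{p-2}\asymp\tau^{2-p'}\,,\qquad
 \phi(\tau)\asymp1-\tau\,.
\end{equation}
The constants are locally uniform in $p$. Indeed, $\lambda$ is locally bounded above and away from zero; the upper bound on $|\phi'|$ from \eqref{ode} gives $\phi\geq1/2$ on a fixed interval, and \eqref{ode} then gives the lower bound.

Define
$$
 b:=\frac2k\int_\omega\tau\,\phi\,|\phi'|^{p-1}\,dt>0\,,\qquad
 \Theta(\eps):=\int_\omega\Big[\big(|\phi'|^2+\eps^2\phi^2\big)^{p/2}-|\phi'|^p\Big]dt\,.
$$

\begin{lem}\label{Lem.product}
For every compactly supported Lipschitz function $\varphi\geq0$ on $\Sigma$,
$$
 Q[\varphi\phi]\leq\int_\Sigma\big(\mathcal E[\varphi]+bK\varphi^p\big)\,,
 \qquad
 \mathcal E[\varphi]:=(1+\kappa)^2\,\varphi^p\,
 \Theta\Big(\frac{|\nabla\varphi|}{(1-\kappa)\varphi}\Big)\,,
$$
with $\mathcal E[\varphi]:=0$ where $\varphi=0$.
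\end{lem}
\begin{proof}
Testing the eigenvalue equation with $\phi$ and $\tau^2\phi$, and using the spherical mean of $f$, we get $\int_\omega(|\phi'|^p-\lambda\phi^p)f\,dt=bK$. The rest of the integral over the fibre is at most $\mathcal E[\varphi]$ by \eqref{f}.
\end{proof}

Let $r$ be the geodesic distance from a fixed point, $B_r$ the corresponding ball, and $L=V'$ the length of its boundary. The Fiala--Hartman inequality, in the form given in \cite[Sec.~2.1]{BC}, implies that
$$
 r\longmapsto 2\pi r-L(r)-\int_0^r\Big(\int_{B_s}K\Big)ds
$$
is non-decreasing on $[0,\infty)$ and vanishes at $0$. In particular, $K\in L^1(\Sigma)$ implies quadratic area growth. Multiplying by $\eta''$ and integrating by parts, we find
\begin{equation}\label{Fiala}
 \int_\Sigma K\,\eta(r)\leq2\pi\eta(0)-\int_\Sigma\eta''(r)
\end{equation}
for every non-increasing compactly supported $\eta\in C^2([0,\infty))$.

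Throughout, $\zeta$ is a smooth non-increasing function on $\R$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

\section{Flat layers}\label{Sec.flat}
In a flat layer, Lemma~\ref{Lem.product} is an equality, and $\Theta(\eps)$ is the energy needed to modulate the ground state at the logarithmic rate $\eps$. By \eqref{phi}, the number
$$
 S:=\int_\omega\phi^2\,|\phi'|^{p-2}\,dt
$$
is finite exactly when $p>p_*$.

\begin{lem}\label{Lem.Theta}
For all $\eps>0$,
$$
 \Theta(\eps)\leq C
 \begin{cases}
 \eps^2+\eps^{\max\{p,2\}}&\mbox{if }p>p_*\,,\\
 \eps^2\log(2+1/\eps)&\mbox{if }p=p_*\,,\\
 \eps^q&\mbox{if }p<p_*\,.
 \end{cases}
$$
If $p>p_*$, then also $\Theta(\eps)/\eps^2\to pS/2$ as $\eps\to0$.
\end{lem}
\begin{proof}
For $p>2$, the integrand is at most $\frac p2\eps^2\phi^2(|\phi'|^2+\eps^2\phi^2)^{p/2-1}$. For $p\leq2$, it is at most
$$
 \min\big\{\eps^p,\tfrac p2\,\eps^2|\phi'|^{p-2}\big\}\leq C\min\{\eps^p,\eps^2\tau^{2-p'}\}\,.
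$$
This settles $p>p_*$, the limit following by dominated convergence. It also settles $\eps\geq1$. In the remaining case we split the integral at $\tau=\eps^{p-1}$ and obtain
$$
 \Theta(\eps)\leq C\eps^q+C\eps^2\int_{\eps^{p-1}}^1\tau^{d-p'-1}\,d\tau\,.
$$
It remains to note that $2+(p-1)(d-p')=q$.
\end{proof}

The logarithm at $p=p_*$ is harmless if the cut-off is doubly logarithmic. Set
$$
 \varphi_n:=\zeta\big(n^{-1}\log\log r\big)^4\quad\mbox{for }r>e\,,
 \qquad\varphi_n:=1\quad\mbox{for }r\leq e\,.
$$
We estimate its energy on any surface of quadratic area growth, in terms of the density at infinity
$$
 \theta:=\liminf_{r\to\infty}\frac{V(r)}{\pi r^2}\,,
$$
which does not depend on the centre of the balls.

\begin{lem}\label{Lem.cutoff}
If $p\geq p_*$ and $\Sigma$ has quadratic area growth, then
$$
 \lim_{n\to\infty}\int_\Sigma\mathcal E[\varphi_n]=0
 \qquad\mbox{and}\qquad
 \limsup_{n\to\infty}\int_\Sigma K\varphi_n^p\leq2\pi(1-\theta)\,.
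$$
\end{lem}
\begin{proof}
The gradient of $\varphi_n$ is supported where $e^n\leq\log r\leq e^{2n}$. There $|\nabla\varphi_n|/\varphi_n\leq C/(\zeta\,nr\log r)$, and the factor $\varphi_n^p=\zeta^{4p}$ absorbs the negative powers of $\zeta$ in Lemma~\ref{Lem.Theta}. Thus $\mathcal E[\varphi_n]\leq C/(n^2r^2\log r)$. The annulus $\{e^i\leq r<e^{i+1}\}$ contributes at most $C/(n^2i)$, and the sum over the relevant $i$ is $O(1/n)$.

Write $\varphi_n^p=\eta(r)=E(\log r)$. Then
$$
 \int_\Sigma\eta''(r)=-\int_0^\infty V\eta'''\,dr
 =\int_\R\frac{V(e^s)}{e^{2s}}\,\big(-2E'+3E''-E'''\big)(s)\,ds\,.
$$
Here $-E'$ is a probability density supported in $[e^n,e^{2n}]$, and $|E''|+|E'''|\leq C/s^2$ on this interval. So the lower limit of the integral is at least $2\pi\theta$, and \eqref{Fiala} applies.
\end{proof}

\begin{rem}\label{Rem.flat}
Let $\Sigma$ be a plane. If $p\geq p_*$, then $Q[\varphi_n\phi]\to0$, so there is no Hardy inequality with a non-trivial weight. If $p<p_*$, then \eqref{Hardy} holds for every $a$ by scaling. Hence the flat layer is critical exactly for $p\geq p_*$. Moreover, for $p<p_*$ Lemma~\ref{Lem.Theta} gives $Q[\zeta(r/R)^4\phi]\leq CR^{2-q}$, so the power $q$ in \eqref{Hardy} cannot be lowered.
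\end{rem}

For $p>p_*$, the strength of the Gauss curvature relative to the longitudinal energy is measured by
$$
 \gamma:=\frac{p\,b}{2S}\,.
$$

\begin{lem}\label{Lem.gamma}
If $p\geq2$, then $\gamma\geq1$. If $p_*<p<2$, then $\gamma\geq p\,(d-p')/(2k)$.
\end{lem}
\begin{proof}
By \eqref{ode}, the function $\sigma:=(|\phi'|/\phi)^{p-1}$ vanishes at $0$ and solves
$$
 (\tau^{k-1}\sigma)'=\tau^{k-1}\big(\lambda+(p-1)\sigma^{p'}\big)\,.
$$
Integration gives $k\sigma\geq\lambda\tau$ and $\sigma'(0+)=\lambda/k>0$. As long as $\sigma$ increases on $[0,\tau]$, it also gives $k\sigma\leq\tau(\lambda+(p-1)\sigma^{p'})$, that is, $\tau\sigma'\geq\sigma$. Hence $\sigma'$ never vanishes, and
$$
 \sigma\leq\tau\sigma'\leq\sigma+(p-1)\tau\sigma^{p'}\qquad\mbox{on }(0,1)\,.
$$
We have $S=\int_\omega\sigma^{2-p'}\phi^p$. Put $N:=\int_\omega\tau\sigma\phi^p=kb/2$ and $S_1:=\int_\omega\tau\sigma'\sigma^{1-p'}\phi^p$. Then $\gamma=pN/(kS)$ and $S\leq S_1\leq S+(p-1)N$. The function $\tau^k\sigma^{2-p'}\phi^p$ vanishes at both ends of $(0,1)$. Integrating its derivative yields
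$$
 pN=kS+(2-p')S_1\,.
$$
For $p\geq2$ we get $pN\geq kS$. For $p<2$ we get $pN\geq(d-p')S-(2-p)N$, as required.
\end{proof}

\section{Asymptotically flat layers}\label{Sec.ess}
\begin{proof}[Proof of Theorem~\ref{Thm.ess}]
The lower bound is obtained as in \cite{BK}. Given $\delta\in(0,1)$, take a compact set $\Sigma_0\subset\Sigma$ outside which $\kappa\leq\delta$, and remove from $\Omega$ the compact set $\{x\in\Sigma_0,\ \tau\leq1-\eps\}$. The fibres over $\Sigma_0$ become shells of thickness $\eps$, whose spectral thresholds tend to infinity as $\eps\to0$. Dropping $\nabla_{\!x}\psi$ and using \eqref{f} in each fibre, we get $\lambda_\infty(\Omega)\geq\lambda\,(1-\delta)^2/(1+\delta)^2$.

For the upper bound, fix $\delta,R>0$ and put $\varphi:=\zeta(\dist(\cdot,y)/R)$, with $y\in\Sigma$ far away. Then $\varphi\phi$ vanishes near any prescribed compact set, $|K|\leq\delta$ on $B_{2R}(y)$, and $|B_{2R}(y)|\leq5|B_R(y)|$ by the Bishop--Gromov inequality. Since $\Theta(\eps)\leq\delta+C_\delta\,\eps^p$, Lemma~\ref{Lem.product} bounds the Rayleigh quotient of $\varphi\phi$ by $\lambda+C(\delta+C_\delta R^{-p})$. Let $R\to\infty$ and then $\delta\to0$.
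\end{proof}

\section{Curved layers}\label{Sec.bind}
By Lemmas~\ref{Lem.product} and~\ref{Lem.cutoff}, the trial functions $\varphi_n\phi$ have an asymptotic excess energy of at most $2\pi b(1-\theta)$. A uniform bound on the energy of cut-offs is also a step in \cite{QL}. Following \cite{GJ,DEK}, we lower the energy by a perturbation that couples to the mean curvature. The next lemma, which is purely geometric, says that the possible gain is infinite whenever $\theta<1$. Its last step is an intrinsic variant of Simon's monotonicity argument \cite{Simon}.

\begin{lem}\label{Lem.density}
Suppose that there are $\eps_0,C_0>0$ such that
\begin{equation}\label{weakH}
 \int_\Sigma j\cdot H\leq C_0\big(1+\|j\|_{W^{1,2}(\Sigma)}^2\big)
\end{equation}
for all compactly supported Lipschitz maps $j:\Sigma\to\R^d$ with $|j|+|\nabla j|\leq\eps_0$. Then $\theta\geq1$.
\end{lem}
\begin{proof}
As $\kappa$ is bounded, each geodesic ball of a fixed small radius is a graph over the tangent plane at its centre, with uniformly bounded second derivatives.

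\emph{Step 1: a potential for $H$.}
Let $\chi_n\in C_0^\infty(\Sigma;[0,1])$ have uniformly bounded gradients and tend to $1$ pointwise. Let $w_n\in W^{1,2}(\Sigma;\R^d)$ solve $w_n-\Delta w_n=\chi_nH$. The maximum principle gives $|w_n|\leq\sup|H|$. In the graph coordinates the metric is uniformly Lipschitz, so the interior gradient estimate \cite[Thm.~8.32]{GT} gives $|\nabla w_n|\leq C$. For a small $\eps$ independent of $n$, we may therefore take $j=\eps\chi_nw_n$ in \eqref{weakH}:
$$
 \eps\|w_n\|_{W^{1,2}}^2\leq C_0+C\eps^2\|w_n\|_{W^{1,2}}^2\,.
$$
So $(w_n)$ is bounded in $W^{1,2}$. A weak limit $w$ is smooth and satisfies
$$
 w-\Delta w=H\,,\qquad w\in W^{1,2}\cap W^{1,\infty}\,.
$$

\emph{Step 2: the tangential part of $w$.}
The map $v:=x+w$ satisfies $\Delta v=w$. Consider its stress tensor
$$
 T(e,e'):=\partial_ev\cdot\partial_{e'}v-\tfrac12|\nabla v|^2\,e\cdot e'\,,\qquad e,e'\in T_x\Sigma\,.
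$$
For a tangent field $Y$ one has $(\divergence T)(Y)=\Delta v\cdot\partial_Yv=w\cdot(Y+\partial_Yw)$. Since $\Sigma$ is two-dimensional, the stress tensor of the inclusion $x$ vanishes, so $|T|\leq C|\nabla w|$. If $Y$ is Lipschitz and compactly supported, an integration by parts gives
$$
 \Big|\int_\Sigma w\cdot Y\Big|\leq C\int_\Sigma|\nabla w|\big(|\nabla^\Sigma Y|+|w||Y|\big)\,,
$$
where $\nabla^\Sigma$ is the covariant derivative.

Now let $X=X^\top+X^\perp:\Sigma\to\R^d$ be Lipschitz and compactly supported. Then $|\nabla^\Sigma X^\top|\leq|\nabla X|+C|X^\perp|$ and
$$
 \int_\Sigma\divergence_\Sigma X=-\int_\Sigma H\cdot X
 =-\int_\Sigma\big(w\cdot X^\perp+w\cdot X^\top+\nabla w\cdot\nabla X\big)\,.
$$
With $F:=C(|w|+|\nabla w|)\in L^2(\Sigma)$, it follows that
\begin{equation}\label{firstvar}
 \int_\Sigma\divergence_\Sigma X\leq\int_\Sigma\big(F|X^\perp|+F|\nabla X|+F^2|X|\big)\,.
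\end{equation}

\emph{Step 3: monotonicity.}
Assume for contradiction that $\theta<\theta_1<\theta_2<1$ for some $\theta_1,\theta_2$. Put $\theta_y(s):=|B_s(y)|/(\pi s^2)$. There is $\rho_0>0$ such that $\theta_y(\rho_0)>\theta_2$ for all $y\in\Sigma$. For each $y$, choose $R>\rho_0$ with $\theta_y(R)<\theta_1$, and let $\rho$ be the largest radius in $(\rho_0,R)$ with $\theta_y(\rho)=\theta_2$. Then $\theta_y\leq1$ on $[\rho,R]$.

In this step, let $r:=\dist(\cdot,y)$, $r_\rho:=\max\{r,\rho\}$ and $z:=x-y$, so that $|z|\leq r$. Take
$$
 X:=(r_\rho^{-2}-R^{-2})_+\,z\,,\qquad\mbox{for which}\qquad
 |X|\leq r_\rho^{-1}\,,\quad|\nabla X|\leq4r_\rho^{-2}\,.
$$
In $B_\rho(y)$ we have $\divergence_\Sigma X=2\rho^{-2}-2R^{-2}$. In $B_R(y)\setminus B_\rho(y)$,
$$
 \divergence_\Sigma X+\frac2{R^2}=\frac{2(r-z\cdot\nabla r)}{r^3}
 \geq\frac{r^2-|z^\top|^2}{r^4}\geq|X^\perp|^2\,.
$$
We insert this into \eqref{firstvar} and use $F|X^\perp|-|X^\perp|^2\leq\min\{F^2,F/r_\rho\}$ in the annulus. The result is
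$$
 2\pi(\theta_2-\theta_1)\leq\int_\Sigma\Big(F\,g_y+\min\Big\{F^2,\frac F{r_\rho}\Big\}+\frac{F^2}{r_\rho}\Big)\,,
 \qquad
 g_y:=\frac{\mathbf 1_{B_\rho(y)}}{\rho}+\frac{4\,\mathbf 1_{B_R(y)}}{r_\rho^2}\,.
$$
Let $y$ tend to infinity in $\Sigma$. The functions $1/r_\rho$ are bounded by $1/\rho_0$ and tend to zero locally uniformly, so the last two terms vanish in the limit by dominated convergence. The functions $g_y$ are bounded in $L^2$, because $\theta_y\leq1$ on $[\rho,R]$, and $g_y\leq C/r_\rho$. Hence $g_y\to0$ weakly in $L^2$. The right-hand side thus tends to zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm.bind}(a)]
We assume that $Q\geq0$ and show that $\Sigma$ is a plane. Fix $\xi\in C_0^\infty((0,1))$ with $\frac pk\int_\omega\xi(\tau)\,\tau\,|\phi'|^{p-1}dt=1$. Given a compactly supported Lipschitz map $j:\Sigma\to\R^d$, put
$$
 \psi_j(x,t):=\xi(\tau)\,j(x)\cdot t\,,
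$$
and let $n$ be so large that $\varphi_n=1$ near $\supp j$. Both $\psi_j$ and its gradient are bounded by $C(|j|+|\nabla j|)$. On $\supp\xi$, the functions $\phi$ and $|\phi'|$ are bounded away from zero, so the integrand of $Q$ depends smoothly on small perturbations. Testing the eigenvalue equation with $\psi_jf$, we compute the first variation in each fibre:
$$
 p\int_\omega\big(|\phi'|^{p-2}\nabla_{\!t}\phi\cdot\nabla_{\!t}\psi_j-\lambda\phi^{p-1}\psi_j\big)f\,dt
 =p\int_\omega\psi_j\,|\phi'|^{p-1}\partial_\tau f\,dt=-j\cdot H\,.
$$
Here we used that $\tau\partial_\tau f=-H\cdot t+2\det A_t$ and that $\psi_j$ is odd in $t$. By Taylor's formula, there are $\eps_0,C>0$, independent of $j$ and $n$, such that
\begin{equation}\label{Taylor}
 Q[\varphi_n\phi+\psi_j]\leq Q[\varphi_n\phi]-\int_\Sigma j\cdot H+C\|j\|_{W^{1,2}}^2
\end{equation}
whenever $|j|+|\nabla j|\leq\eps_0$. Letting $n\to\infty$ with the help of Lemmas~\ref{Lem.product} and~\ref{Lem.cutoff}, we get
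$$
 \int_\Sigma j\cdot H\leq2\pi b\,(1-\theta)+C\|j\|_{W^{1,2}}^2\,.
$$
Lemma~\ref{Lem.density} shows that $\theta\geq1$, so the first term on the right can be dropped. Replacing $j$ by $\pm\eps j$ and letting $\eps\to0$, we conclude that $H=0$.

Consequently $K\leq0$, with equality only where $\kappa=0$. But
$$
 0\leq Q[\varphi_n\phi]\leq o(1)+b\int_\Sigma K\varphi_n^p\,,
$$
which forces $K=0$ everywhere. Hence $\Sigma$ is a plane.
\end{proof}

For part (b) we show that the absence of binding implies quadratic area growth. The idea of combining \eqref{Fiala} with power-like cut-offs comes from the theory of stable minimal surfaces; see \cite{BC} and the references there.

\begin{proof}[Proof of Theorem~\ref{Thm.bind}(b)]
Assume again that $Q\geq0$. The part of $\Omega$ over $B_r$ lies in a Euclidean ball of radius $r+1$ and does not overlap itself, so $V(r)\leq Cr^d$ for $r\geq1$. The hypothesis implies $p>p_*$, and Lemma~\ref{Lem.gamma} gives $4\gamma>(d-2)/(d-1)$. We can therefore choose $\beta>d-2$ with $\beta/(\beta+1)<4\gamma$, that is,
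$$
 c_0:=b\,\beta(\beta+1)-\frac{S\beta^2}{2p}>0\,.
$$
For $1\leq R\leq R'$, let $\varphi:=(1+r/R)^{-\beta/p}\,\zeta(r/R')^4$ and $\eta(r):=\varphi^p$. By Lemma~\ref{Lem.product} and \eqref{Fiala},
$$
 0\leq2\pi b+\int_\Sigma\big(\mathcal E[\varphi]-b\,\eta''(r)\big)\,.
$$
For fixed $R$, the integrand is $O(R'^{-\beta-2})$ on $\{R'\leq r\leq2R'\}$. Since $\beta+2>d$, this region is negligible as $R'\to\infty$. On $\{r\leq R'\}$ we have
$$
 \frac{|\nabla\varphi|}{\varphi}=\frac{\beta}{p\,(R+r)}\,,\qquad
 \eta''=\frac{\beta(\beta+1)\,\eta}{(R+r)^2}\,.
$$
By Lemma~\ref{Lem.Theta} and asymptotic flatness, there is a compact set $\Sigma_0$ such that, for all large $R$, the integrand is at most $C$ on $\Sigma_0$ and at most $-\frac12c_0\,\eta/(R+r)^2$ on $\{r\leq R'\}\setminus\Sigma_0$. Letting $R'\to\infty$ and keeping only the contribution of $B_R$, we obtain $V(R)\leq CR^2$. Now part (a) applies.
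\end{proof}

\begin{rem}\label{Rem.infinite}
Let $p\geq p_*$, $K\in L^1(\Sigma)$ and $\int_\Sigma K>0$. Then $\theta<1$ by Lemma~\ref{Lem.cutoff}. We claim that $Q$ takes negative values on functions supported over the complement of any compact subset of $\Sigma$. Otherwise, let $\chi\in C_0^\infty(\Sigma)$ equal $1$ near that subset. Replacing $\varphi_n$ by $(1-\chi)\varphi_n$ changes $Q[\varphi_n\phi]$ by a constant. So \eqref{Taylor} yields \eqref{weakH} for $j$ supported away from $\supp\chi$, and then for all $j$ by a partition of unity. This contradicts Lemma~\ref{Lem.density}.

There are thus infinitely many disjointly supported functions with $Q<0$, and all Ljusternik--Schnirelmann levels lie below $\lambda_1(\omega)$. If $\Sigma$ is asymptotically flat, they are eigenvalues by \cite{BBP}. For conical layers and $p=2$, this phenomenon is known from \cite{ET}.
\end{rem}

\section{Thin layers}\label{Sec.thin}
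Both Hardy inequalities follow from one criterion. It turns a tangent field of positive divergence on $\Sigma$ into a lower bound for $Q$. The flux is carried through a small core of the layer, where $\phi'$ almost vanishes and transport is cheap. The core has radius $\ell$ and consists of $J$ dyadic shells.

\begin{Prop}\label{Prop.flux}
Let $1<p\leq2$. There is $C_1\geq1$, depending only on $d$ and $p$ and uniform for $p$ in compact subsets of $(1,2]$, with the following property. Let $\kappa\leq1/2$, let $J\geq1$ be an integer, let $\ell:\Sigma\to(0,1/2]$ be smooth with $|\nabla\ell|\leq1$, and put $\ell_i:=2^{-i}\ell$. Suppose that a smooth tangent field $Y$, with $D:=\divergence_\Sigma Y$, satisfies
\begin{equation}\label{flux}
 |Y|\leq\ell_J^{d-1}\,,\qquad
 C_1\Big(\kappa^2+\frac{\ell^{p'-d}+\ell_J^{p'-d}}{J}\,|Y|^2\Big)
 \leq D\leq\frac{\ell_J^{2k}}{C_1}\,.
\end{equation}
Then $Q[\psi]\geq c\int D\,|\psi|^p\,dx\,dt$ for all $\psi\in W_0^{1,p}(\Omega)$.
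\end{Prop}
\begin{proof}
All constants below have the stated uniformity, by \eqref{phi}. We may assume that $\psi\geq0$ is Lipschitz with compact support in $\Omega$.

\emph{Step 1: ground state representation.}
Write $\psi=h\phi$, $U:=h\nabla\phi$ and $W:=\phi\nabla h$, with Euclidean gradients in $\Omega$. As in Picone's identity \cite{AH,PTT}, consider
$$
\begin{aligned}
 P&:=|\nabla u|^p-|\nabla\phi|^{p-2}\nabla\phi\cdot\nabla(h^p\phi)\\
 &=|U+W|^p-|U|^p-p|U|^{p-2}U\cdot W
 \geq\tfrac{p(p-1)}2\,|W|^2(|U|+|W|)^{p-2}\,.
\end{aligned}
$$
Apply Young's inequality separately where $|W|\leq|U|$ and where $|W|>|U|$. In view of \eqref{phi}, this gives, for every $s\geq0$,
\begin{equation}\label{Young}
 s\,h^{p-1}|W|\leq\tfrac14P+C\big(\tau^{p'-2}s^2+s^{p'}\big)h^p\,.
\end{equation}
Let $G(\tau):=\int_\tau^1\phi\,|\phi'|^{p-1}$, so that $0\leq G\leq C\phi^2$. Testing the eigenvalue equation in each fibre with $h^p\phi f$, and then integrating by parts with $\Delta_tf=2K$, we get
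\begin{equation}\label{gsr}
\begin{aligned}
 Q[\psi]&=\int\big(Pf-h^p\,\nabla_{\!t}G\cdot\nabla_{\!t}f\big)\,dx\,dt\\
 &=\int\big(Pf+G\,\nabla_{\!t}f\cdot\nabla_{\!t}h^p+2KG\,h^p\big)\,dx\,dt\,.
\end{aligned}
\end{equation}

\emph{Step 2: the flux.}
Fix a non-negative $m_0\in C_0^\infty((\frac12,1))$ with $\int_\omega m_0(\tau)\,dt=1$, and define two probability densities on each fibre:
$$
 m:=\frac1J\sum_{i=0}^{J-1}\ell_i^{-k}\,m_0(\tau/\ell_i)\,,\qquad
 \mu:=\frac{\phi^p}{\int_\omega\phi^p}\,.
$$
The summands of $m$ have disjoint supports. Hence $m\leq C\tau^{-k}/J$, and $m$ vanishes unless $\ell_J\leq\tau\leq\ell$. Put
$$
 z:=\tau^{1-k}\int_0^\tau(\mu-m)(s)\,s^{k-1}\,ds\,.
$$
Then $|z|\leq C\ell_J^{-k}\,\tau\,\phi^{p+1}$. For $\tau\leq1/2$ this follows from $\mu+m\leq C\ell_J^{-k}$. For $\tau\geq1/2$ it follows from $z=-\tau^{1-k}\int_\tau^1\mu(s)\,s^{k-1}ds$.

Let $Z=(Z_x,Z_t)$ be the locally Lipschitz field with components
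$$
 Z_x:=m\,Y\,,\qquad
 Z_t:=\frac{Y\cdot\nabla\ell}{\ell}\,m\,t+\frac D2\,z\,\frac t\tau\,.
$$
Normal parallel transport preserves $\tau$ and $dt$, and $\ell\,\partial_\ell m=-\divergence_t(mt)$. So the divergence of $Z$ with respect to $dx\,dt$ is $mD+\frac D2(\mu-m)$. In other words,
\begin{equation}\label{div}
 0=\int\Big(\frac D2\,(m+\mu)\,h^p+Z_x\cdot\nabla_{\!x}h^p+Z_t\cdot\nabla_{\!t}h^p\Big)\,dx\,dt\,.
\end{equation}

\emph{Step 3: absorption.}
Add \eqref{gsr} and \eqref{div}. The terms containing derivatives of $h^p$ are bounded in absolute value by $C(s_1+s_2+s_3)\,h^{p-1}|W|$, where
$$
 s_1:=m|Y|\,,\qquad s_2:=D\,\ell_J^{-k}\phi^p\,,\qquad s_3:=\kappa\,\phi\,.
$$
By \eqref{flux}, $s_1\leq C\tau$ and $s_2,s_3\leq1$. Since $p'\geq2$ and $f\geq1/4$, inequality \eqref{Young} gives
$$
 Q[\psi]\geq\int\Big(\frac D2\,(m+\mu)-C\big(\tau^{p'-2}s_1^2+s_2^2+s_3^2\big)\Big)h^p\,dx\,dt\,,
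$$
where $|K|G\leq Cs_3^2$ has been included. Using \eqref{flux} once more,
$$
 \tau^{p'-2}s_1^2\leq C\,m\,\frac{\tau^{p'-d}}J\,|Y|^2\leq\frac C{C_1}\,D\,m\,,
 \qquad
 s_2^2+s_3^2\leq\frac2{C_1}\,D\,\phi^p\,.
$$
As $\mu\asymp\phi^p$, the claim follows for large $C_1$.
\end{proof}

To check admissibility we use the condition
\begin{equation}\label{reach}
 \forall x,x'\in\Sigma\,,\qquad\dist(x'-x,T_x\Sigma)\leq C|x'-x|^2\,.
\end{equation}
If it holds and $x+t=x'+t'$ with normal vectors shorter than $a$, then $|x'-x|^2=(x'-x)\cdot(t-t')\leq2aC|x'-x|^2$. So, when $\kappa$ is bounded, all small $a$ are admissible.

\begin{proof}[Proof of Theorem~\ref{Thm.Hardy}]
Condition \eqref{reach} follows from Taylor's formula. In the graph coordinates $y$, let $\mathcal J$ be the area density of $\Sigma$ and put $Y_1:=\mathcal J^{-1}\langle y\rangle^{-q}(y_1\partial_1+y_2\partial_2)$. Since $q<2$,
$$
 |Y_1|\leq C\langle y\rangle^{1-q}\,,\qquad
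 \divergence_\Sigma Y_1=\mathcal J^{-1}\langle y\rangle^{-q}\Big(2-q\,\frac{|y|^2}{\langle y\rangle^2}\Big)\asymp\langle y\rangle^{-q}\,.
$$
We apply Proposition~\ref{Prop.flux} on $a^{-1}\Sigma$ with
$$
 \varrho:=\langle y\rangle/a\,,\qquad J:=1\,,\qquad\ell:=\varrho^{1-p}\,,\qquad
 Y(x/a):=\eps\,a^{q-1}\,Y_1(x)\,.
$$
On the dilated surface, with constants independent of $a$ and $\eps$,
$$
 |Y|\leq C\eps\varrho^{1-q}\,,\qquad D\asymp\eps\varrho^{-q}\,,\qquad
 \kappa^2\leq C\varrho^{-2}\leq Ca^{2-q}\varrho^{-q}\,.
$$
Moreover, $\ell^{d-1}=\varrho^{1-q}$ and $\ell^{p'-d}=\varrho^{q-2}$. For $a\leq1$ we also have $\ell^{2k}\geq\varrho^{-q}$, because $p'\geq k$. Hence \eqref{flux} holds if first $\eps$ and then $a$ are small. The requirements $\kappa\leq1/2$, $\ell\leq1/2$ and $|\nabla\ell|\leq1$ hold for small $a$ too. Scaling back gives \eqref{Hardy}.
\end{proof}

\section{Branching layers}\label{Sec.tree}
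To go beyond $p_*$, we need a surface with a field whose divergence dominates both $\kappa^2$ and the square of the field itself. We build a tree of pairs of pants, nested as in Hirsch's foliation \cite{Hirsch}, and dilate it fast enough to keep its sheets apart.

\begin{lem}\label{Lem.tree}
There exist a smooth, connected, orientable, non-planar and properly embedded surface $\Sigma\subset\R^3$ satisfying \eqref{reach}, and a smooth tangent field $Y_1$, such that
$$
 \kappa+|Y_1|\leq C\langle x\rangle^{-1}\qquad\mbox{and}\qquad
 \divergence_\Sigma Y_1\asymp\langle x\rangle^{-2}\,.
$$
\end{lem}
\begin{proof}
\emph{Step 1: a family of pairs of pants.}
Let $z:=x_3/|x|$. Choose a smooth embedded sphere with three holes $P_0\subset\{1\leq|x|\leq2\}$ which coincides with $\{z=0\}$ near $|x|=1$ and with $\{|z|=\frac12\}$ near $|x|=2$. It is obtained by splitting the equator into two circles at a saddle and moving these to the two parallels. The surface $P_0$ separates the shell, and the two outer polar caps lie on the same side. After a reflection if necessary, it is therefore the zero set of a smooth function $F$ without critical points, defined near $P_0$, with $F=z$ near $|x|=1$ and $F=|z|-\frac12$ near $|x|=2$.

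Fix $\delta\in(0,\frac14)$ so small that the sets $\{F=c\}$, $|c|\leq\delta$, form a smooth family of compact pairs of pants. Continue $F$ to $2\leq|x|\leq1/\delta$ by
$$
 F:=\alpha(|x|)\,|z|-\tfrac12\,,
$$
where $\alpha\geq1$ is smooth, equal to $1$ near $2$ and to $1/\delta$ near $1/\delta$. For $|c|\leq\delta$, let $P_c:=\{F=c\}$ now denote the prolonged surface. It is the cone $\{z=c\}$ near $|x|=1$. Near $|x|=1/\delta$ it is the pair of cones $\{z=g_\pm(c)\}$, where
$$
 g_\pm(c):=\pm\delta\,(\tfrac12+c)\,,\qquad\delta/4\leq|g_\pm(c)|\leq\delta\,.
$$

\emph{Step 2: the surface.}
Put $E_0:=\{0\}$ and $E_{n+1}:=g_+(E_n)\cup g_-(E_n)$. By induction, $E_n$ consists of $2^n$ points with mutual distances at least $\delta^n/2$. Define
$$
 \Sigma:=\{x_3=0,\ |x|\leq1\}\ \cup\ \bigcup_{n\geq0}\ \bigcup_{c\in E_n}\delta^{-n}P_c\,.
$$
Near the sphere $|x|=\delta^{-n}$, this set is the union of the cones $\{z=c\}$, $c\in E_n$. So $\Sigma$ is smooth and properly embedded. It is connected and orientable, because its pieces are joined along a tree. Compactness of the family $(P_c)$ and scaling give $\kappa\leq C\langle x\rangle^{-1}$.

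Since $F$ is Lipschitz, distinct pieces of the $n$-th generation are at distance at least $C^{-1}\delta^{-n}\delta^n=C^{-1}$. This remains true when the pieces are prolonged slightly along their conical ends. Thus two sufficiently close points of $\Sigma$ lie on one prolonged piece, where \eqref{reach} holds by compactness and scaling. For the other pairs of points, \eqref{reach} is trivial.

\emph{Step 3: the field.}
Near the sphere $|x|=\delta^{-n}$, set
$$
 Y_1:=\frac{1+\log(\delta^n|x|)}{2\pi\sqrt{1-z^2}}\,\frac{x}{|x|^2}\,.
$$
This field is tangent to the cones, has positive divergence, and has flux $1$ through each junction circle. The net outward flux is therefore $1$ for the central disc and $2-1=1$ for each pair of pants.

Extend the field smoothly to such a piece in any way. Choose a positive smooth function with integral $1$ which agrees with the divergence near the boundary. The difference has zero mean and compact support in the connected interior, so it is the divergence of a compactly supported field. Adding that field produces an extension with positive divergence. An extension for $P_c$ persists under small changes of $c$, so by compactness the bounds can be taken uniform for $|c|\leq\delta$. On $\delta^{-n}P_c$ we use $\delta^nY_1(\delta^nx)$. These fields match at the junctions and satisfy the stated estimates.
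\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm.tree}]
Take $\Sigma$ and $Y_1$ from Lemma~\ref{Lem.tree}. The surface is complete and asymptotically flat, and all small $a$ are admissible. On $a^{-1}\Sigma$, put
$$
 \varrho:=\langle x\rangle/a\,,\qquad\ell:=\tfrac12\,,\qquad Y(x/a):=M\,a\,Y_1(x)\,.
$$
With constants independent of $a$ and $M$,
$$
 \kappa^2\leq C\varrho^{-2}\,,\qquad|Y|\leq CM\varrho^{-1}\,,\qquad D\asymp M\varrho^{-2}\,.
$$
Let $C_1$ be a constant of Proposition~\ref{Prop.flux} valid for all $p\in[p_*,2]$. Choose $M$ so large that $C_1\kappa^2\leq D/2$, and then $J$ so large that $4C_1|Y|^2/J\leq D/2$. Define $p_0\in(p_*,2)$ by
$$
 p_0'=d-\frac1{J+1}\,.
$$
For $p\leq p_0$, both $\ell^{p'-d}$ and $\ell_J^{p'-d}$ are at most $2$. So the lower bound on $D$ in \eqref{flux} holds for $p\in[p_*,p_0]$. The remaining hypotheses hold for small $a$, since $\varrho\geq1/a$. Proposition~\ref{Prop.flux} gives the Hardy inequality with the weight $\langle x\rangle^{-2}$. For $p<p_*$ the same argument applies, with $C_1$, $M$ and $J$ chosen for that exponent. The equality $\lambda_1(\Omega)=\lambda_\infty(\Omega)$ then follows from Theorem~\ref{Thm.ess}.
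\end{proof}

\end{document}
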